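\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\kl}{\mathcal{L}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kx}{\mathcal{X}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\para}[1]{\medskip\noindent\refstepcounter{theorem}{\bf\thetheorem. #1.}}

\begin{document}

\noindent{\Large\bf Birational symplectic manifolds and their section rings}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
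\end{center}

\section{Introduction}

An irreducible symplectic manifold is a simply connected compact K\"ahler manifold whose holomorphic two-forms are the multiples of one everywhere non-degenerate form. In dimension two these are the K3 surfaces. By Beauville's local Torelli theorem \cite{B}, marked manifolds of this kind have a smooth moduli space, which, however, is not Hausdorff. Unlike K3 surfaces, they can be birational without being isomorphic, and Huybrechts showed that the two phenomena are related. The main theorem of his paper \cite[Thm.~4.7]{H1} reads as follows.

\medskip\noindent
{\bf Theorem \ref{main}} {\it Let $X$ and $X'$ be projective irreducible symplectic manifolds related by a birational map which is an isomorphism in codimension two. Then $X$ and $X'$ are the special fibres of two smooth proper families over a disc which are isomorphic over the punctured disc.}
\medskip

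This note gives a short proof. Let $L'$ be sufficiently ample on $X'$ and let $L$ be the corresponding line bundle on $X$. Three ingredients are taken from \cite{H1}: the use of a general deformation $(\kx,\kl)$ of $(X,L)$, the vanishing of $H^1(X,L)$, and Moishezon's theorem applied to a fibre of Picard number one.

Most of the work in \cite{H1} goes into the second family $\kx'$, which is defined there as the image of the graph of a meromorphic map. One then has to show that
\begin{itemize}
\item[--] its special fibre is no larger than $X'$, by controlling the base loci and the fibres of the graph and comparing Hilbert functions;
\item[--] the map has degree one, by Stein factorization and a second such comparison;
\item[--] the resulting birational maps are isomorphisms on the fibres of Picard number one;
\item[--] being an isomorphism spreads from these fibres to a punctured disc.
\end{itemize}

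We define $\kx'$ by equations instead. Nakayama's lemma lifts the equations of $X'\subset\IP^N$ to relations between sections of $\kl$, and the family they cut out has special fibre $X'$ by construction. It remains to find a single fibre of $\kx$ on which these sections have no common zero. They then define morphisms $\kx_t\to\kx'_t$ for all small $t\ne0$, and a generically finite morphism between simply connected compact manifolds of the same dimension with trivial canonical bundles is an isomorphism. No graph is needed, and birationality of the nearby fibres never has to be checked. Lifting generators and relations of a graded ring is a standard device, known as the hyperplane section principle (cf.\ \cite{R}).

Huybrechts later removed the assumption on the codimension \cite[Thm.~4.6]{H2} and then, using twistor spaces, the projectivity \cite[Thm.~2.5]{H4}. Both proofs depend on his projectivity criterion, which is deduced in \cite{H3} from the theorem of Demailly and P\u{a}un \cite{DP}. None of these results is used here.

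The proof of Theorem \ref{main} occupies Sect.~3, after the standard facts of Sect.~2. Sect.~4 is a supplement and is not needed for it. There we replace the projectivity criterion by a bound on the degree of extremal rational curves, and so recover the general projective case without \cite{DP}:

\medskip\noindent
{\bf Theorem \ref{general}} {\it The same conclusion holds for any two birational projective irreducible symplectic manifolds.}

\section{Preparations}

Throughout, $X$ and $X'$ are irreducible symplectic of dimension $2n$. Their canonical bundles are trivial. As $X$ is simply connected, $\Pic(X)$ embeds into $H^2(X,\IR)$, and we write $L$ for $c_1(L)$. By $S$ we denote a disc around $0$ with coordinate $z$. Following \cite[2.4]{H1}, we say that $X$ and $X'$ give {\it non-separated points} in the moduli space if there are smooth proper families $\kx\to S$ and $\kx'\to S$ with $\kx_0\cong X$ and $\kx'_0\cong X'$ which are isomorphic over $S\setminus\{0\}$.

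\para{Birational maps}\label{birat}
Let $X$, $X'$ be projective and let $f:X\dashrightarrow X'$ be birational. The domains of definition $U$ of $f$ and $U'$ of $f^{-1}$ have complements of codimension at least two. The pull-back of a holomorphic volume form therefore extends to a non-zero section of $K_X$, which has no zeros. So $f|_U$ is \'etale and birational, hence an open embedding. By symmetry, $f:U\cong U'$. One calls $f$ an {\it isomorphism in codimension two} if both complements have codimension at least three.

If a closed subset of codimension $c$ is removed from a smooth variety, the restriction map on $H^i$ of a line bundle is bijective for $i\leq c-2$ and injective for $i=c-1$ (\cite{S}, \cite[\S3]{G}). Thus, if $L$ corresponds to $L'$ under $\Pic(X)=\Pic(U)=\Pic(X')$, the section rings agree:
$$R(X,L):=\bigoplus_{m\geq0}H^0(X,L^m)=R(X',L').$$
We always take $L'$ very ample and such that this ring is generated in degree one. Every sufficiently high power of an ample line bundle has these properties.

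\para{Deformations}\label{defo}
For the following facts see \cite{B} or \cite[1.9--1.16]{H2}. Let $q$ be the Beauville--Bogomolov form on $H^2(X,\IZ)$. It is non-degenerate, and so is its restriction to $H^{1,1}(X)$. The Kuranishi space $\Def(X)$ is smooth and its fibres $\kx_t$ are irreducible symplectic, in particular K\"ahler. Let $\sigma_t\in H^2(X,\IC)$ span $H^{2,0}(\kx_t)$ and depend holomorphically on $t$. A real class $\beta$ has type $(1,1)$ on $\kx_t$ if and only if $q(\sigma_t,\beta)=0$. The local Torelli theorem identifies $T_0\Def(X)$ with $H^{1,1}(X)$ in such a way that, for $\beta\in H^{1,1}(X)$, the function $q(\sigma_t,\beta)$ has differential $q(\,\cdot\,,\beta)$ at $0$.

For a non-trivial line bundle $L$ the equation $q(\sigma_t,L)=0$ thus defines a smooth hypersurface $\Def(X,L)$, which we take to be a small ball. Over it $L$ extends to a line bundle $\kl$ on the family. Looking at values and differentials at $0$ gives
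\begin{equation}\label{NL}
q(\sigma_t,\beta)\not\equiv0\ \text{ on }\Def(X,L)\qquad\text{for all }\beta\in H^2(X,\IR)\setminus\IR L.
\end{equation}
Choose a point of $\Def(X,L)$ at which none of the countably many functions (\ref{NL}) with $\beta$ integral vanishes, and join it to $0$ by a holomorphic disc. This yields a deformation $\pi:(\kx,\kl)\to S$ of $(X,L)$ with K\"ahler fibres and $\rho(\kx_t)=1$ for all but countably many $t$. We call such a deformation {\it general}. It remains general when $S$ is shrunk.

\para{Direct images}\label{direct}
Let $\pi:\kx\to S$ be smooth and proper and let $\km$ be a line bundle on $\kx$. The sheaves $R^i\pi_*\km$ are coherent by Grauert's theorem \cite{GR}, and $\pi_*\km$ is torsion free, hence locally free. Multiplication by $z-t$ gives an exact sequence
\begin{multline*}
0\to\pi_*\km\otimes\IC(t)\stackrel{r_t}{\longrightarrow}H^0(\kx_t,\km_t)\\
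\to(R^1\pi_*\km)_t\stackrel{z-t}{\longrightarrow}(R^1\pi_*\km)_t\to H^1(\kx_t,\km_t).
\end{multline*}
So $r_t$ is always injective. It is bijective outside a discrete set, namely the support of the torsion of $R^1\pi_*\km$. It is also bijective if $H^1(\kx_t,\km_t)=0$, for then $(R^1\pi_*\km)_t=0$ by Nakayama's lemma.

\para{Big line bundles}\label{big}
A line bundle $M$ on a compact complex manifold of dimension $d$ is {\it big} if $h^0(M^m)$ grows like $m^d$. The manifold then has $d$ algebraically independent meromorphic functions. If it is also K\"ahler, it is projective by Moishezon's theorem \cite{Mo}. If moreover its Picard number is one, then $M$ is numerically a positive multiple of an ample class, and so $M$ is ample.

\section{Non-separated points}

Let $f:X\dashrightarrow X'$, $L$ and $L'$ be as in \ref{birat}, and let $\pi:(\kx,\kl)\to S$ be a general deformation of $(X,L)$. The proposition makes no assumption on the codimension.

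\begin{proposition}\label{key}
Suppose that $r_0:\pi_*\kl\otimes\IC(0)\to H^0(X,L)$ is surjective. Then, after shrinking $S$, there is a smooth projective family $\kx'\to S$ with $\kx'_0=X'$ which is isomorphic to $\kx$ over $S\setminus\{0\}$.
\end{proposition}

\noindent{\it Proof:} After shrinking $S$, choose $s_0,\ldots,s_N\in H^0(\kx,\kl)$ restricting to a basis of $H^0(X,L)=H^0(X',L')$. This basis embeds $X'$ into $\IP^N$.

\smallskip
{\it i) The equations of $\kx'$.} Consider the graded $\ko_{S,0}$-algebra $R:=\bigoplus_{m\geq0}(\pi_*\kl^m)_0$ formed by the stalks at $0$, and the homomorphism
$$\mu:\ko_{S,0}[x_0,\ldots,x_N]\to R,\qquad x_i\mapsto s_i.$$
By \ref{direct}, $R/zR$ is a subring of $R(X,L)=R(X',L')$. It contains the generators $s_i|_X$, so
\begin{equation}\label{ring}
R/zR=R(X',L')
\end{equation}
and $\mu$ is surjective modulo $z$. By Nakayama's lemma, applied in each degree, $\mu$ is surjective.

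Let $F_1,\ldots,F_k$ be homogeneous generators of $\ker\mu$. Shrink $S$ so that their coefficients are holomorphic on $S$ and $F_j(s_0,\ldots,s_N)=0$ on $\kx$, and let $\kx'\subset\IP^N\times S$ be the complex subspace they define. By (\ref{ring}) its special fibre is $\Proj R(X',L')=X'$. Since $z$ is not a zero divisor in $R$, the proper map $\kx'\to S$ is flat along this smooth fibre. Hence it is smooth after shrinking $S$. Its fibres are projective deformations of $X'$. They are thus simply connected with $c_1=0$, and so have trivial canonical bundle.

Let $Z\subset\kx$ be the set of common zeros of the $s_i$. We obtain an $S$-morphism
$$\varphi=(s_0:\ldots:s_N):\kx\setminus Z\to\kx'.$$
It is defined on $U\subset\kx_0$ and agrees there with $f$.

\smallskip
{\it ii) One fibre misses $Z$.} As $\mu$ is surjective, the monomials of degree $m$ in the $s_i$ generate $\pi_*\kl^m$ at $0$, and hence outside a discrete subset of $S$. By (\ref{ring}) this sheaf has rank $h^0(X',L'^m)$. In view of \ref{direct}, all but countably many $t\in S$ therefore have the following properties:
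\begin{quote}
$\rho(\kx_t)=1$, and for every $m$ the space $H^0(\kx_t,\kl_t^m)$ has dimension $h^0(X',L'^m)$ and is spanned by monomials in the $s_i$.
\end{quote}
Fix such a $t$. Then $\kl_t$ is big, and so ample by \ref{big}. Some positive power of $\kl_t$ is thus globally generated, while all its sections vanish on $Z\cap\kx_t$. Hence $Z\cap\kx_t=\emptyset$. Since $\pi$ is proper, $\pi(Z)$ is an analytic subset of $S$. It misses $t$, so it is discrete, and we may assume $Z\subset\kx_0$.

\smallskip
{\it iii) The isomorphism.} For every $t\ne0$ we now have a morphism $\varphi_t:\kx_t\to\kx'_t$. Its Jacobian is a section of the trivial bundle $K_{\kx_t}\otimes\varphi_t^*K_{\kx'_t}^{-1}$. The Jacobian of $\varphi_0=f$ does not vanish on $U$, so by continuity this section is non-zero for all small $t$, and then it vanishes nowhere. Thus $\varphi_t$ is a covering of the simply connected manifold $\kx'_t$, that is, an isomorphism. Over a small punctured disc $\varphi$ is therefore a holomorphic bijection between manifolds, hence biholomorphic.\qed

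\begin{theorem}\label{main}
Let $X$ and $X'$ be projective irreducible symplectic manifolds related by a birational map which is an isomorphism in codimension two. Then $X$ and $X'$ give non-separated points in the moduli space.
\end{theorem}

\noindent{\it Proof:} Choose $L'$ as in \ref{birat} and a general deformation of $(X,L)$ as in \ref{defo}. By \ref{birat} and Kodaira vanishing,
$$H^1(X,L)=H^1(U,L|_U)=H^1(X',L')=0.$$
So $r_0$ is surjective by \ref{direct}, and Proposition \ref{key} applies.\qed

\begin{corollary}
Such manifolds $X$ and $X'$ are deformation equivalent and, in particular, diffeomorphic.\qed
\end{corollary}

\section{Exceptional sets of codimension two}

For an arbitrary birational map $H^1(X,L)$ need not vanish \cite[Sect.~5]{H1}. We show that the hypothesis of Proposition \ref{key} can be checked all the same.

We need some more properties of $q$ (\cite{B}, \cite{F}; see \cite[1.9--1.11 and Lemma 2.6]{H2}). It has signature $(1,b_2-3)$ on $H^{1,1}(X,\IR)$. The {\it positive cone} is the component of $\{q>0\}$ containing the K\"ahler classes, and any two of its elements pair positively. It contains every effective divisor class with $q>0$. There are a constant $c>0$ and a polynomial $P_X$ with $\int\alpha^{2n}=c\,q(\alpha)^n$ for $\alpha\in H^2(X,\IR)$ and $\chi(X,M)=P_X(q(M))$ for $M\in\Pic(X)$. Finally, $q(L)=q(L')$ in the situation of \ref{birat}.

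We also use three standard results on a projective manifold $Y$ of dimension $d$.
\begin{itemize}
\item[(a)] If $A$ and $G$ are nef classes with $A^d>d\,A^{d-1}\cdot G$, then $A-G$ is big (Siu's criterion, \cite[Thm.~2.2.15]{La}; the case of real classes follows by a small ample perturbation).
\item[(b)] If an effective $\IQ$-divisor $\Delta$ has multiplicity less than one at every point, then $(Y,\Delta)$ is klt \cite[Prop.~9.5.13]{La}.
\item[(c)] For such a pair the closed cone of curves is generated by its $(K_Y+\Delta)$-non-negative part and by rational curves $C$ with $0<-(K_Y+\Delta)\cdot C\leq2d$ (the cone theorem, \cite{Ka}, \cite[Thm.~3.7]{KM}).
\end{itemize}

The cone theorem is a familiar tool for studying nef classes on symplectic manifolds and on their deformations, see \cite{HT} and \cite{DIKM}. The density of projective deformations in step {\it i)} below is also classical. The point of the next proof is that the bound in (c) can be made uniform in the deformation.

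\begin{lemma}\label{bound}
Let $L$ be a line bundle in the positive cone of an irreducible symplectic manifold $X$. Then there is a ball $B\subset\Def(X,L)$ around $0$ such that $h^0(\kx_t,\kl_t^m)\geq\chi(X,L^m)$ for all $t\in B$ and $m>0$.
\end{lemma}

\noindent{\it Proof:} It suffices to find one $t\in B$ for which $\kx_t$ is projective and $\kl_t$ is nef. Indeed, $\kl_t$ is then big, as $\int L^{2n}>0$, and $\kl_t^m$ has no higher cohomology by Kawamata--Viehweg vanishing. By semicontinuity $h^0=\chi$ on a dense open subset of $B$, and so $h^0\geq\chi$ on all of $B$.

Take $B$ small and relatively compact, trivialize the family differentiably, and choose K\"ahler forms $\omega_t$ on $\kx_t$ depending continuously on $t\in\overline B$ (see \cite{KS}). The class $L$ lies in the positive cone of every $\kx_t$. If it is proportional to some $[\omega_t]$ with $t\in B$, then $\kl_t$ is ample and we are done. So assume that this does not happen. Below, all constants and bounds are independent of $t$.

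\smallskip
{\it i) Projective fibres.} Fix a norm on $H^2(X,\IR)$. Call $t\in B$ {\it admissible} if there is a class $H\in H^2(X,\IQ)$ such that $\|H-[\omega_t]\|\leq1$ and $H-\frac12[\omega_t]$ is K\"ahler on $\kx_t$. Then $\kx_t$ is projective and $H$ is ample.

Admissible points are dense. For, given $u\in B$, the holomorphic function $t\mapsto q(\sigma_t,[\omega_u])$ vanishes at $u$, but by (\ref{NL}) not identically. Hence, for rational $H$ close to $[\omega_u]$, the function $q(\sigma_t,H)$ has a zero $t$ close to $u$. The class $H-\frac12[\omega_t]$ is of type $(1,1)$ on $\kx_t$ and close to $\frac12[\omega_u]$. It is K\"ahler, because this is an open condition in the bundle of real $(1,1)$-classes.

\smallskip
{\it ii) A curve of bounded degree.} Let $t$ be admissible and suppose that $\kl_t$ is not nef. Let $s>0$ be the least real number for which $A:=L+sH$ is nef on $\kx_t$. By compactness there is a constant $s_0>0$ such that $L+\frac{s_0}2[\omega_t]$ is K\"ahler for all $t$, so $s\leq s_0$. Thus $A$ and $H$ stay in a bounded subset of $H^2(X,\IR)$, whereas $\int A^{2n}=c\,q(A)^n\geq c\,q(L)^n>0$. By (a) there is a constant $\delta>0$ such that $A-aH$ is big for $0\leq a\leq2\delta$.

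Pick $a\in[\delta,2\delta]$ with $s-a$ rational, and an effective $\IQ$-divisor $D$ of class $A-aH$. Its volume $\int_D\omega_t^{2n-1}$ is bounded. By Lelong's inequality, applied in finitely many charts covering the family over $\overline B$, the multiplicities of $D$ are at most a constant times this volume. So by (b) the pair $(\kx_t,\varepsilon D)$ is klt for a rational constant $\varepsilon>0$.

As $A$ is nef but not ample, it vanishes on a non-zero element of the closed cone of curves, on which $D$ is then negative. Decompose this element according to (c). At least one of the rational curves $C$ occurs, and $A\cdot C=0$ since $A$ is nef. Hence $\varepsilon aH\cdot C=-\varepsilon D\cdot C\leq4n$, and we find
$$\int_C\omega_t\leq2H\cdot C\leq\frac{8n}{\varepsilon\delta},\qquad L\cdot C=-sH\cdot C<0.$$

\smallskip
{\it iii) Finitely many hypersurfaces.} The metrics $\omega_t$ are uniformly equivalent. So the curves found in {\it ii)} have bounded, and therefore only finitely many, classes in $H_2(X,\IZ)$ modulo torsion. Write $\int_C=q(\,\cdot\,,\beta)$ with $\beta\in H^2(X,\IQ)$. Then $q(\sigma_t,\beta)=0$. Moreover $\beta\notin\IR L$, since $q(L,\beta)<0<q([\omega_t],\beta)$, while $q(L)$ and $q([\omega_t],L)$ are both positive. By (\ref{NL}) the admissible points at which $\kl_t$ is not nef lie in finitely many proper analytic subsets of $B$. By {\it i)} some admissible point lies outside these subsets.\qed

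The comparison of Riemann--Roch polynomials in the next proof is due to Huybrechts \cite[proof of Thm.~4.6]{H2}.

\begin{theorem}\label{general}
Any two birational projective irreducible symplectic manifolds $X$ and $X'$ give non-separated points in the moduli space.
\end{theorem}

\noindent{\it Proof:} The assertion is symmetric in $X$ and $X'$, so we may assume $P_X(x)\geq P_{X'}(x)$ for $x\gg0$. Choose $L'$ as in \ref{birat} with $q(L')$ in this range. Then $L$ is effective and $q(L)=q(L')>0$, so $L$ lies in the positive cone. Take a general deformation of $(X,L)$ inside the ball $B$ of Lemma \ref{bound}. For all $t\in S$,
$$h^0(\kx_t,\kl_t)\geq\chi(X,L)\geq\chi(X',L')=h^0(X',L')=h^0(X,L).$$
By \ref{direct} we get $\rk\pi_*\kl\geq h^0(X,L)$, so the injection $r_0$ is surjective. Now apply Proposition \ref{key}.\qed

\noindent{\bf Remark.} Lemma \ref{bound} does not assume $X$ to be projective. If $q(L)>0$, it applies to $L$ or to $L^{-1}$ and shows, at $t=0$, that this bundle is big. By \ref{big}, $X$ is then projective. This is the projectivity criterion of \cite{H3}.

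{\footnotesize
\begin{thebibliography}{DIKM}

\bibitem[B]{B} A.~Beauville, {\it Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J.\ Diff.\ Geom.\ 18 (1983), 755--782.

\bibitem[DP]{DP} J.-P.~Demailly, M.~P\u{a}un, {\it Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann.\ of Math.\ 159 (2004), 1247--1274.

\bibitem[DIKM]{DIKM} Y.~Dutta, E.~Izadi, L.~Kamenova, L.~Marquand, {\it Some density results for hyperk\"ahler manifolds}, arXiv:2403.04868.

\bibitem[F]{F} A.~Fujiki, {\it On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv.\ Stud.\ Pure Math.\ 10 (1987), 105--165.

\bibitem[GR]{GR} H.~Grauert, R.~Remmert, {\it Coherent analytic sheaves}, Springer (1984).

\bibitem[G]{G} A.~Grothendieck, {\it Local cohomology} (notes by R.~Hartshorne), Lect.\ Notes Math.\ 41, Springer (1967).

\bibitem[HT]{HT} B.~Hassett, Y.~Tschinkel, {\it Moving and ample cones of holomorphic symplectic fourfolds}, Geom.\ Funct.\ Anal.\ 19 (2009), 1065--1080.

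\bibitem[H1]{H1} D.~Huybrechts, {\it Birational symplectic manifolds and their deformations}, J.\ Diff.\ Geom.\ 45 (1997), 488--513. Numbering as in arXiv:alg-geom/9601015.

\bibitem[H2]{H2} D.~Huybrechts, {\it Compact hyperk\"ahler manifolds: basic results}, Invent.\ Math.\ 135 (1999), 63--113.

\bibitem[H3]{H3} D.~Huybrechts, {\it Erratum: Compact hyperk\"ahler manifolds: basic results}, Invent.\ Math.\ 152 (2003), 209--212.

\bibitem[H4]{H4} D.~Huybrechts, {\it The K\"ahler cone of a compact hyperk\"ahler manifold}, Math.\ Ann.\ 326 (2003), 499--513.

\bibitem[Ka]{Ka} Y.~Kawamata, {\it On the length of an extremal rational curve}, Invent.\ Math.\ 105 (1991), 609--611.

\bibitem[KS]{KS} K.~Kodaira, D.~C.~Spencer, {\it On deformations of complex analytic structures III}, Ann.\ of Math.\ 71 (1960), 43--76.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ.\ Press (1998).

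\bibitem[La]{La} R.~Lazarsfeld, {\it Positivity in algebraic geometry I, II}, Springer (2004).

\bibitem[Mo]{Mo} B.~Moishezon, {\it On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions}, Amer.\ Math.\ Soc.\ Transl.\ (2) 63 (1967), 51--177.

\bibitem[R]{R} M.~Reid, {\it Infinitesimal view of extending a hyperplane section -- deformation theory and computer algebra}, Lect.\ Notes Math.\ 1417, Springer (1990), 214--286.

\bibitem[S]{S} G.~Scheja, {\it Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math.\ Ann.\ 144 (1961), 345--360.

\end{thebibliography}}

\end{document}
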